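\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\SA}{\operatorname{SNA}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Non-separable spaces in $\SA(M)$]{Non-separable spaces in the set of strongly norm-attaining Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that ZFC does not decide whether the set $\SA(M)$ of strongly norm-attaining Lipschitz functions contains a non-separable Banach space for every non-separable complete metric space $M$. We also determine exactly when $\SA(M)$ contains an isomorphic copy of $c_0(\kappa)$ for uncountable $\kappa$, a problem on which Dantas, Medina, Quilis and Rold\'an had obtained partial results.
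\end{abstract}

\maketitle

\section{Introduction}

Fix a complete metric space $M$ and a base point $0\in M$. The real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip(M)$, whose norm $\|f\|$ is the supremum of the \emph{slopes}
$$\frac{|f(p)-f(q)|}{d(p,q)},\qquad p\neq q.$$
When one of the slopes equals $\|f\|$, the function is called \emph{strongly norm-attaining}. The set $\SA(M)$ of such functions was first studied in \cite{god,kms}.

Kadets and Rold\'an \cite{karo} asked how large a closed linear subspace of $\Lip(M)$ can be if it lies inside $\SA(M)$. They showed that such a subspace has separable dual whenever $M$ is separable. In the other direction, Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete \cite{amrt} found an isomorphic copy of $c_0$ in $\SA(M)$ for every infinite complete $M$. Hence, for infinite separable $M$, the largest possible density of a subspace is exactly the density $\dens M$ of the metric space.

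Much less is known when $M$ is not separable. The whole space $\Lip(M)$ contains $\ell_\infty(\dens M)$ by \cite{hn}. Dantas, Medina, Quilis and Rold\'an \cite[Theorem 5.2]{dmqr} proved that $\SA(M)$ contains $c_0(\kappa)$ isometrically if the set $M'$ of cluster points has infinite density $\kappa$. Other sufficient conditions, which require large families of suitably placed points, appear in \cite[Lemma 3.3]{dmqr} and \cite[Section 3]{cjlr}. These results leave the general case open, even for uniformly discrete spaces. We formulate it as follows.

\begin{question}
Let $M$ be a non-separable complete metric space. Must $\SA(M)$ contain an isomorphic copy of $c_0(\dens M)$? Must it contain at least some non-separable closed subspace?
\end{question}

We settle both parts. The first has a negative answer, and the second is independent of ZFC. Below, $\mathfrak b$ is the bounding number and $\diamondsuit$ is Jensen's diamond principle.

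\begin{maintheorem}\leavevmode
\begin{enumerate}
\item Let $\kappa$ be an uncountable cardinal. Then $\SA(M)$ contains an isomorphic copy of $c_0(\kappa)$ for all complete $M$ of density $\kappa$ if and only if $\lambda^\omega<\kappa$ for all $\lambda<\kappa$. In particular, this fails for $\kappa=\omega_1$.
\item If $\mathfrak b>\omega_1$, then $\SA(M)$ contains a non-separable closed subspace for every non-separable complete $M$. The assumption $\mathfrak b>\omega_1$ is not needed if $M'$ is countable, if $M'$ is non-separable, or if $\dens M>2^\omega$.
\item If $\diamondsuit$ holds, there is a complete metric space $M$ of density $\omega_1$ such that every closed subspace contained in $\SA(M)$ is separable.
\end{enumerate}
\end{maintheorem}

Our starting point is the key idea of \cite[Lemma 3.5]{amrt}. One places spikes at isolated points, with heights proportional to their distance from the rest of the space. If some slope exceeds the level that a single spike can produce, then the decay of the coefficients leaves only finitely many spikes in competition for the norm.

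Section \ref{sec:prelim} collects the tools we need, and the proofs are in Section \ref{sec:main}. Theorem \ref{theo:core} shows that the idea above produces $c_0(\kappa)$ unless $M$ has a small subset of a special kind, which we call a core. When there is a separable core, Theorem \ref{theo:positive} obtains the excess of slope by digging shallow wells near the core. Wells are useful only if certain infima are attained, and this is where $\mathfrak b>\omega_1$ enters. Finally, Theorem \ref{theo:conc} shows that Lipschitz maps from $c_0$ into separable duals concentrate on certain separated families. This lets us build, in Theorem \ref{theo:diamond}, a space in which no choice of wells works.

\section{Notation and preliminary results}\label{sec:prelim}

Metric spaces are complete, Banach spaces are real, and $\N=\{1,2,\dots\}$. We write $\|f\|$ for the Lipschitz constant of any function $f$, and we identify $f$ with $f-f(0)$, so the base point plays no role. Open balls are denoted by $B(y,r)$, indicator functions by $\one$, and pointwise maxima and minima by $\vee$ and $\wedge$. For $x\in M$ put
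$$R(x):=\inf\{d(x,p):p\neq x\}.$$
A non-empty closed set $N\subseteq M$ is a \emph{core} of $M$ if all distinct $x,x'\in M\setminus N$ satisfy
\begin{enumerate}
\item[(C1)] $R(x)=d(x,N)$, and $d(x,p)>R(x)$ for every $p\neq x$;
\item[(C2)] $d(x,x')>R(x)+R(x')$.
\end{enumerate}
Points outside a core are isolated.

The first lemma is a form of \cite[Lemma 2.1]{amrt}. It holds because at most two summands contribute to any slope.

\begin{lemma}\label{lemma:disjoint}
If $\|f_\gamma\|\leq C$ for all $\gamma$, and at each point at most one $f_\gamma$ is non-zero, then the pointwise sum satisfies $\|\sum_\gamma f_\gamma\|\leq 2C$.
\end{lemma}

We use three classical results. They are Ekeland's principle \cite{eke}, the boundary theorem of Godefroy and Rod\'e \cite[Corollary 3.125]{fhhmz}, and the dentability theorem of Namioka and Phelps \cite[Theorems 2.12 and 2.32]{phelps}.

\begin{theorem}\label{theo:tools}\leavevmode
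\begin{enumerate}
\item Let $\Phi$ be continuous and bounded below on a complete metric space, and let $\beta,\eta>0$. There is $p$ with $\Phi(p)<\inf\Phi+\eta$ and $\Phi(q)\geq\Phi(p)-\beta d(p,q)$ for all $q$.
\item If every element of a Banach space $X$ attains its norm on a fixed norm-separable subset of $B_{X^*}$, then $X^*$ is separable.
\item If $Y^*$ is separable, $C\subseteq Y^*$ is bounded and non-empty, and $\varepsilon>0$, then some set $\{m\in C:m(g)>\gamma\}$, with $g\in Y$ and $\gamma\in\R$, is non-empty and has diameter less than $\varepsilon$.
\end{enumerate}
\end{theorem}

Our examples are obtained by attaching points. Let $N$ be complete with diameter at most $2$, and let $\rho_x\colon N\to[1,\infty)$, $x\in A$, be $1$-Lipschitz. Then
\begin{equation}\label{eq:attach}
d(x,y)=\rho_x(y),\qquad d(x,x')=\inf_{y\in N}\big(\rho_x(y)+\rho_{x'}(y)\big)\quad(x\neq x')
\end{equation}
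extends the metric of $N$ to a complete metric on the disjoint union $N\cup A$.

For set theory we refer to \cite{kunen}. The inequality $\mathfrak b>\omega_1$ follows from Martin's axiom with the negation of the continuum hypothesis. It says that any $\omega_1$ functions from a countable set to $\N$ are dominated, each up to finitely many exceptions, by a single function. A finite modification of that function then dominates uncountably many of them everywhere.

The principle $\diamondsuit$ holds in the constructible universe and implies the continuum hypothesis. We use it in the following form. Given a countable set $\Sigma$ disjoint from $\omega_1$, there are maps $G_\alpha\colon\Sigma\cup\alpha\to\R^\N$, $\alpha<\omega_1$, such that every $G\colon\Sigma\cup\omega_1\to\R^\N$ extends $G_\alpha$ for uncountably many $\alpha$.

\section{Main results}\label{sec:main}

We begin by recording the spike constructions of \cite{amrt} for arbitrary index sets. Part (a) is \cite[Lemma 3.5]{amrt} with a shorter proof. Variants of (b) occur in \cite{amrt,cjlr,dmqr}.

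\begin{lemma}\label{lemma:spikes}
Let $(F_\gamma)_{\gamma\in\Gamma}$ be pairwise disjoint sets of isolated points of $M$. Assume one of the following.
\begin{enumerate}
\item[(a)] Each $F_\gamma$ is a pair $\{x,y\}$ with $d(x,y)<R(x)+R(y)$.
\item[(b)] We have $d(x,y)\geq R(x)+R(y)$ for all distinct $x,y\in\bigcup_\gamma F_\gamma$, and each $F_\gamma$ is either a pair for which equality holds or a single point $x$ for which the infimum $R(x)$ is attained.
\end{enumerate}
Then $\SA(M)$ contains an isomorphic copy of $c_0(\Gamma)$.
\end{lemma}

\begin{proof}
Let $f_\gamma=R(x)\one_x-R(y)\one_y$ if $F_\gamma=\{x,y\}$, and $f_\gamma=R(x)\one_x$ if $F_\gamma=\{x\}$. Take $\lambda\in c_0(\Gamma)$ of norm one and put $g=\sum_\gamma\lambda_\gamma f_\gamma$. Let $h$ equal $|\lambda_\gamma|$ on $F_\gamma$ and $0$ elsewhere. For $p\neq q$,
\begin{equation}\label{eq:spikes}
|g(p)-g(q)|\leq h(p)R(p)+h(q)R(q)\leq\big(h(p)+h(q)\big)d(p,q).
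\end{equation}
Fix $\gamma$ with $|\lambda_\gamma|=1$.

In case (a) the slope at $F_\gamma$ exceeds $1$, so $\|g\|=1+2\eta\leq2$ with $\eta>0$. By \eqref{eq:spikes}, a slope larger than $1+\eta$ requires $h(p),h(q)>\eta$. There are only finitely many such pairs, so $g\in\SA(M)$.

In case (b), \eqref{eq:spikes} and the hypothesis give $\|g\|\leq1$. If $F_\gamma$ is a pair, the slope there is $1$. If $F_\gamma=\{x\}$ and $d(x,p)=R(x)$, then $p$ lies in none of the sets of the family, so the slope at $(x,p)$ is $1$.
\end{proof}

Cores are the only obstruction to these constructions.

\begin{theorem}\label{theo:core}
Let $\kappa$ be uncountable. Then $\SA(M)$ contains an isomorphic copy of $c_0(\kappa)$ if and only if $M$ has no core of density less than $\kappa$.
\end{theorem}

\begin{proof}
Let $N$ be a core with a dense subset $S$ of cardinality less than $\kappa$, and take the base point in $N$. If $\|f\|=1$ and $f$ vanishes on $N$, then $|f(x)|\leq R(x)$ outside $N$. By (C1) and (C2), every slope of $f$ is then less than $1$. Hence the evaluations at the points of $S$ separate every linear subspace contained in $\SA(M)$. Functionals on $c_0(\kappa)$ have countable support, so fewer than $\kappa$ of them cannot separate $c_0(\kappa)$.

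Conversely, suppose that $\SA(M)$ contains no copy of $c_0(\kappa)$. Then $\dens M'<\kappa$ by \cite[Theorem 5.2]{dmqr}. We remove isolated points in three rounds. First remove a maximal disjoint family of pairs with $d(x,y)<R(x)+R(y)$. Next remove all remaining isolated points for which $R(x)$ is attained. Finally remove a maximal disjoint family of remaining pairs with $d(x,y)=R(x)+R(y)$. By Lemma \ref{lemma:spikes}, each round removes fewer than $\kappa$ points.

Let $N$ be the closure of the set formed by $0$, $M'$ and the removed points. Then $\dens N<\kappa$, and (C2) and the second half of (C1) hold.

It remains to show that $d(x,N)\leq R(x)$ for $x\notin N$. Fix $0<\eta<1$ and put $x_0=x$. As long as $x_n\notin N$, choose $x_{n+1}\neq x_n$ with $d(x_n,x_{n+1})<(1+\eta)R(x_n)$. If $x_{n+1}\notin N$, then $R(x_{n+1})<\eta R(x_n)$ by (C2). So the sequence either reaches $N$, or consists of distinct points and converges to a point of $M'\subseteq N$. In both cases $d(x,N)\leq\frac{1+\eta}{1-\eta}R(x)$. Now let $\eta\to0$.
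\end{proof}

We now study spaces with a separable core $N$ and uncountable $A=M\setminus N$. After rescaling the metric, the set
$$P_0:=\{x\in A:1\leq R(x)\leq2\}$$
is uncountable. For $x\in A$ define the \emph{excess} $e_x(p):=d(x,p)-R(x)$. It is positive for $p\neq x$, and $R(p)<e_x(p)$ for $p\in A\setminus\{x\}$ by (C2).

The next lemma constructs one well $w$ that serves uncountably many points, together with small private corrections $s_x$. The second case of its proof is a simultaneous version of perturbed minimization in the manner of \cite{dgz}; for sequences of functions, compare \cite{tz}.

\begin{lemma}\label{lemma:well}
In this setting, assume that $N$ is countable or that $\mathfrak b>\omega_1$. Let $P\subseteq P_0$ be uncountable and let $0<r<1$. There are a set $Q\subseteq P$ of cardinality $\omega_1$, a point $y\in M\setminus P_0$, a number $0<\delta<r$, and $\frac1{100}$-Lipschitz functions
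$$w\colon M\to[-\delta,0],\qquad s_x\colon M\to[-\delta/100,0]\quad(x\in Q),$$
all vanishing outside $B(y,r)$, such that the $s_x$ have pairwise disjoint supports and every $x\in Q$ satisfies the following.
\begin{enumerate}
\item[(i)] $e_x(y)<r$, and some $p\neq x$ has $e_x(p)\leq\delta/100$ and $w(p)\leq-0.9\,\delta$.
\item[(ii)] Let $c\in[\frac1{20},1]$ and $t\in[-1,1]^Q$, with $t_x\geq0.8$ and $|t_{x'}|\leq0.6$ for all but finitely many $x'$. Then
$$\Phi=d(x,\cdot)+cw+\sum_{x'\in Q}t_{x'}s_{x'}$$
attains its infimum on $M\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=1/100$, $\theta_1=\theta/20$, $\beta=\theta_1/20$ and $\varepsilon=\theta_1r/100$. For $x\in P$, let $E_x$ be the set of all $p\neq x$ such that
$$e_x(p)<\varepsilon\qquad\text{and}\qquad d(x,q)\geq d(x,p)-\beta d(p,q)\quad\text{for all }q\neq x.$$
Since $M\setminus\{x\}$ is complete, $E_x$ is non-empty by Theorem \ref{theo:tools}(1). It misses $P_0$ because $\varepsilon<1$.

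\medskip
\underline{Case 1}: There are $Q\subseteq P$ of cardinality $\omega_1$ and points $p_x\in E_x$, $x\in Q$, that are either all equal or pairwise distinct points of $A$.
\medskip

In the first alternative, let $y$ be the common point and let $a=0$. In the second, recall that $R(p_x)=d(p_x,N)$ and that $N$ is separable. Passing to an uncountable subset of $Q$, we find $a>0$ and $y\in N$ with $a\leq R(p_x)<2a$ and $d(p_x,y)<2a$ for all $x\in Q$. In both alternatives $a<\varepsilon$ and $d(p_x,y)\leq2a$. Define
$$\delta=\theta_1r=100\varepsilon,\qquad w=-\big(\delta-\theta_1d(\cdot,y)\big)^+,\qquad s_x=-\theta a\one_{p_x}.$$
These functions have the required bounds and supports, and (i) holds with $p=p_x$.

For (ii), note that
$$\Phi(p_x)\leq d(x,p_x)-c\delta+2\theta_1a-0.8\,\theta a=d(x,p_x)-c\delta-0.7\,\theta a.$$
Let $q\neq x$. If $q\notin B(y,r)$, then $\Phi(q)>d(x,p_x)-\varepsilon\geq\Phi(p_x)$. If $q\in B(y,r)$ is not one of the finitely many points $p_{x'}$ with $|t_{x'}|>0.6$, then
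$$\Phi(q)\geq d(x,p_x)-\beta\big(d(q,y)+2a\big)-c\delta+c\theta_1d(q,y)-0.6\,\theta a\geq\Phi(p_x),$$
because $c\theta_1\geq\beta$ and $2\beta\leq0.1\,\theta$. So the infimum is a minimum over a finite set.

\medskip
\underline{Case 2}: Case 1 does not occur.
\medskip

There is a countable $S\subseteq A$ such that $E_x\subseteq Z:=N\cup S$ for uncountably many $x\in P$. Otherwise, transfinite recursion would give the second alternative of Case 1. The set $Z$ is uncountable, since otherwise the first alternative would hold. Thus $N$ is uncountable, and so $\mathfrak b>\omega_1$.

Put $\delta=\varepsilon/4$ and $\eta=\delta/10$. By (C1) and separability, there are $y\in N$ and $Q_0\subseteq P\setminus S$ of cardinality $\omega_1$ such that $E_x\subseteq Z$ and $e_x(y)\leq\delta/100$ for all $x\in Q_0$. Let $(q_n)$ be dense in $Z$, and define
$$b=-\Big(\delta-\frac\beta4d(\cdot,y)\Big)^+,\qquad\psi_n=1\wedge d(\cdot,\{q_1,\dots,q_n\}),\qquad a_j=\eta2^{-j^2}.$$
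The function $b$ vanishes outside $B(y,r/5)$. For $x\in Q_0$, $c\in[\frac1{20},1]$ and a finite sequence $m=(m_1,\dots,m_{j-1})$, consider on $M\setminus\{x\}$ the function
$$\Phi^c_m=d(x,\cdot)+c\Big(b+\sum_{l<j}a_l\psi_{m_l}\Big).$$
The second summand is $\frac\beta2$-Lipschitz and takes values in $[-\delta,\eta]$. Apply Theorem \ref{theo:tools}(1) to $\Phi^c_m$, with constant $\beta/2$ and any error smaller than $\eta$. The resulting point has excess less than $\delta+2\eta<\varepsilon$, and therefore belongs to $E_x\subseteq Z$. Hence $\inf\Phi^c_m=\inf_n\Phi^c_m(q_n)$. By compactness of the range of $c$, there is $H_x(m)\in\N$ such that
$$\min_{n\leq H_x(m)}\Phi^c_m(q_n)\leq\inf\Phi^c_m+a_{j+1}\qquad\text{for all }c\in[\tfrac1{20},1].$$

Since $\mathfrak b>\omega_1$, there are a function $H$ and an uncountable $Q\subseteq Q_0$ with $H_x\leq H$ for all $x\in Q$. Define recursively $m_j=H(m_1,\dots,m_{j-1})$, and put $\varphi=\sum_ja_j\psi_{m_j}$.

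Fix $x\in Q$ and $c$. Write $\Phi^c=d(x,\cdot)+c(b+\varphi)$ and $I_j=\inf\Phi^c_{(m_1,\dots,m_{j-1})}$. Then
$$\Phi^c\geq I_j+ca_j\psi_{m_j}\qquad\text{and}\qquad\inf\Phi^c\leq I_j+a_{j+1}+\sum_{l>j}a_l\leq I_j+3a_{j+1}.$$
So $\Phi^c(q)\leq\inf\Phi^c+a_{j+1}$ implies $\psi_{m_j}(q)\leq80a_{j+1}/a_j$, and this bound tends to $0$. Every minimizing sequence is therefore totally bounded, and $\Phi^c$ attains its infimum.

Finally, let $w=0\wedge(b+\varphi)$ and $s_x=0$. Then (i) holds with $p=y$. Moreover, $d(x,\cdot)+cw=d(x,\cdot)\wedge\Phi^c$ and $\Phi^c(y)<R(x)$. Thus a minimizer of $\Phi^c$ also minimizes $d(x,\cdot)+cw$, which gives (ii).
\end{proof}

We combine these wells with spikes whose heights come from the space generated by an almost disjoint family, as in \cite{jl}.

\begin{theorem}\label{theo:positive}
Let $M$ be non-separable. If $M'$ is countable or $\mathfrak b>\omega_1$, then $\SA(M)$ contains a non-separable closed subspace.
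\end{theorem}

\begin{proof}
By Theorem \ref{theo:core} we may assume that $M$ has a separable core $N$. If $M'$ is countable, so is $N$. Hence Lemma \ref{lemma:well} applies.

\medskip
\underline{Step 1}: The Banach space.
\medskip

Take $\omega_1$ infinite subsets of $\N$ with pairwise finite intersections. Let $X$ be the closed span in $\ell_\infty$ of their indicators and $c_0$; it is non-separable. Each $\xi\in X$ has a limit along each of these sets. The limits form an element of $c_0(\omega_1)$ of norm $\limsup_n|\xi(n)|$. Indeed, this is clear for finite linear combinations, and it passes to uniform limits.

Let $U$ consist of these limit functionals and the functionals $\xi\mapsto\xi(n)/2$. Give $X$ the equivalent norm $\|\xi\|=\sup_{u\in U}|u(\xi)|$, and let $(\pi_i)$ enumerate the functionals $\xi\mapsto\pm\xi(n)/2$. If $\|\xi\|=1$, then $|u(\xi)|>0.6$ for only finitely many $u\in U$, and $\pi_i(\xi)\geq0.4$ for some $i$.

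\medskip
\underline{Step 2}: The wells.
\medskip

For each uncountable $P\subseteq P_0$ there is $\gamma>0$ such that $\{x\in P:e_x(y)>\gamma\}$ is uncountable for every $y\in M$. Otherwise there would be points $y_n$ such that all but countably many $x\in P$ satisfy $e_x(y_n)\leq1/n$ for all $n$. Two such points $x$ would violate (C2).

Put $P_1=P_0$. Given $P_i$, let $\gamma_i$ be as above. Choose $0<r_i<1$ with $r_i\leq\gamma_i/4$ and, if $i>1$, with $r_i\leq\delta_{i-1}/20$. Lemma \ref{lemma:well}, applied to $P_i$ and $r_i$, gives $Q_i$, $y_i$, $\delta_i$, $w_i$ and $(s_x)_{x\in Q_i}$. Put
$$B_i=B(y_i,r_i),\qquad P_{i+1}=\{x\in P_i:e_x(y_i)>\gamma_i\}.$$
Then $\delta_i\to0$, the balls $B_i$ miss $P_0$, and
\begin{equation}\label{eq:far}
e_x(p)>3r_j\qquad\text{whenever }j<i,\ x\in Q_i,\ p\in B_j.
\end{equation}
By (i), $e_x<2r_i$ on $B_i$ for $x\in Q_i$. It follows that the balls $B_i$ are pairwise disjoint, and so are the sets $Q_i$. Let $Q=\bigcup_iQ_i$, and for each $i$ fix a bijection $x\mapsto u_x$ from $Q_i$ onto $U$.

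\medskip
\underline{Step 3}: The embedding.
\medskip

For $\xi\in X$ and $x\in Q_i$ put $h(x)=(1-\delta_i/10)u_x(\xi)$. Define
$$T\xi=\sum_{x\in Q}h(x)R(x)\one_x+G,\qquad G=\sum_iG_i,\qquad G_i=\pi_i(\xi)w_i+\sum_{x\in Q_i}h(x)s_x.$$
The map $T$ is linear. Let $\|\xi\|=1$, $f=T\xi$ and $L=\|f\|$. The first sum is $1$-Lipschitz by (C2), and two applications of Lemma \ref{lemma:disjoint} give $\|G\|\leq0.1$. Hence $L\leq1.1$. Also $|G_i|\leq2\delta_i$, and $G$ vanishes on $Q$.

We check that $L>1$. Replacing $\xi$ by $-\xi$ if necessary, take $u\in U$ with $u(\xi)=1$. Choose $i$ with $\pi_i(\xi)\geq0.4$, then $x\in Q_i$ with $u_x=u$, and then $p$ as in (i). We obtain
$$f(x)-f(p)\geq R(x)-0.2\,\delta_i+0.36\,\delta_i-0.01\,\delta_i>d(x,p).$$
Thus $T$ is an isomorphic embedding.

\medskip
\underline{Step 4}: Norm attainment.
\medskip

A pair at which $f$ has slope greater than $1$ consists of some $x\in Q_i$ and some $p\notin Q$. Since $|G(p)|\leq d(x,p)/10$, we have $|h(x)|>0.9$. If $\sigma$ is the sign of $h(x)$, then
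\begin{equation}\label{eq:compete}
-\sigma G(p)>d(x,p)-|h(x)|R(x)\geq e_x(p)+\delta_i/10.
\end{equation}
So $p\in B_j$ for some $j$, and $2\delta_j>e_x(p)+\delta_i/10$. This is impossible for $j>i$, because then $2\delta_j\leq\delta_i/10$. It is impossible for $j<i$ by \eqref{eq:far}. Hence $p\in B_i$ and the slope is at most $1+2\delta_i$. Moreover, \eqref{eq:compete} forces $\sigma\pi_i(\xi)>0.09$.

Consequently, slopes greater than $(1+L)/2$ involve only finitely many $i$, and only finitely many $x$ in each $Q_i$. After possibly replacing $\xi$ by $-\xi$, we find $i$, a point $x\in Q_i$ and points $p_n\in B_i$ such that
$$h(x)>0.9,\qquad\pi_i(\xi)>0.09,\qquad\frac{f(x)-f(p_n)}{d(x,p_n)}\to L.$$
Consider $\Phi=d(x,\cdot)+G_i/L$ on $M\setminus\{x\}$. On $B_i$ we have $L\Phi=Ld(x,\cdot)+f\geq f(x)$, and $L\Phi(p_n)\to f(x)$. Outside $B_i$ we have $L\Phi\geq LR(x)>f(x)$. By (ii), with $c=\pi_i(\xi)/L$ and $t=h/L$, the infimum of $\Phi$ is attained at some point $p$. Necessarily $p\in B_i$ and $f(x)-f(p)=Ld(x,p)$. Thus $T(X)\subseteq\SA(M)$.
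\end{proof}

We turn to the counterexample. Let $K$ be the set of convergent sequences with values in $[0,1]$, with the supremum metric. Put $K_0=K\cap c_0$ and $y(\infty)=\lim_ny(n)$. A \emph{staircase} is an element of the form
$$z=\frac1k\sum_{i=1}^k\one_{[1,n_i]},\qquad n_1<\dots<n_k.$$
Fix a free ultrafilter on $\N$. For a bounded function $\varphi$ on the staircases, write
$$\lim_z\varphi(z):=\lim_k\lim_{n_1}\cdots\lim_{n_k}\varphi(z),$$
where all limits on the right are taken along that ultrafilter. This is the limit along an ultrafilter on the set of staircases, whose members we describe as containing \emph{most} $z$. For each $n$, most $z$ equal $1$ on $[1,n]$.

The next lemma rests on the interlacing argument of Kalton \cite{kalton}.

\begin{lemma}\label{lemma:splice}
For every Lipschitz $\varphi\colon K_0\to\R$ and every $t\in[0,1]$,
$$\lim_z\lim_{z'}\varphi\big((z\vee t)\wedge z'\big)=\lim_z\varphi(z).$$
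\end{lemma}

\begin{proof}
Assume $\|\varphi\|\leq1$. For positive numbers $a=(a_1,\dots,a_k)$ with sum $1$, put
$$z_a=\sum_ia_i\one_{[1,n_i]},\qquad I(a)=\lim_{n_1}\cdots\lim_{n_k}\varphi(z_a),\qquad|a|=\max_ia_i.$$
We show first that $|I(a)-I(b)|\leq|a|\vee|b|$. The $i$-th drop of $z_a$ starts at height $A_i=\sum_{l\geq i}a_l$; define $B_j$ likewise for $b$. Merge the two lists of variables in decreasing order of these heights. The iterated limit of $\varphi(z_a)-\varphi(z_b)$ in the merged order is $I(a)-I(b)$.

Suppose that the variables increase in this order, and that at some coordinate $z_a=A_i>B_j=z_b$, where the height after the last drop is $0$. Drop $j-1$ of $z_b$ has occurred and drop $i$ of $z_a$ has not. So $B_{j-1}\geq A_i$, whence $A_i-B_j\leq|b|$. By symmetry, $\|z_a-z_b\|_\infty\leq|a|\vee|b|$, and the estimate follows. In particular,
\begin{equation}\label{eq:mesh}
|I(a)-\lim_z\varphi(z)|\leq|a|.
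\end{equation}

Now let $z$ have $k$ steps. Apply \eqref{eq:mesh} to $\zeta\mapsto\varphi((z\vee t)\wedge\zeta)$. At a cost of $1/k$, we may compute the inner limit in the statement using only staircases $z'$ with $k$ steps $n_1'<\dots<n_k'$. For $n_1'>n_k$, the sequence $(z\vee t)\wedge z'$ has the form $z_a$, where $a$ depends only on $k$ and $t$, and $|a|\leq1/k$. A second use of \eqref{eq:mesh} shows that $\lim_{n_1}\cdots\lim_{n_k}\lim_{z'}\varphi((z\vee t)\wedge z')$ is within $2/k$ of $\lim_z\varphi(z)$. Let $k\to\infty$.
\end{proof}

\begin{theorem}\label{theo:conc}
Let $Y^*$ be a separable dual space and let $v\colon K_0\to Y^*$ be Lipschitz. Then, for every $y\in K$, the limit $\lim_zv(y\wedge z)$ exists in norm.
\end{theorem}

\begin{proof}
We use slices to run an approximate midpoint argument. Assume that $v$ is $1$-Lipschitz. For $y\in K$ put
$$u(y)=w^*\text{-}\lim_zv(y\wedge z),\qquad\Delta(y)=\lim_z\|v(y\wedge z)-u(y)\|.$$
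Then $u$ is $1$-Lipschitz, $\Delta$ is $2$-Lipschitz, and $\Delta=0$ on $K_0$. Suppose that $\Delta$ is not identically zero. Choose $0<\varepsilon<1$ so that the $3$-Lipschitz function $\Psi(y)=\Delta(y)-\varepsilon y(\infty)$ is positive somewhere. Consider the non-empty bounded set
$$C=\Big\{\frac{u(y)-u(y')}\tau:\ \tau>0,\ \|y-y'\|_\infty\leq\tau,\ \Psi>0\text{ on the segment }[y,y']\Big\}.$$
By Theorem \ref{theo:tools}(3), there is a non-empty slice $S=\{m\in C:m(g)>\gamma\}$ of diameter less than $\varepsilon$.

Take an element of $S$, and let $\eta>0$ be the minimum of $\Psi$ on its segment. Dividing the segment into many equal parts expresses this element as an average of elements of $C$, one of which lies in $S$. We obtain $y,y'\in K$ and $0<\tau<\eta/5$ with
$$\|y-y'\|_\infty\leq\tau,\qquad\Psi(y)\geq\eta,\qquad\big(u(y)-u(y')\big)(g)>\gamma\tau.$$
Put $s=y(\infty)>0$, $J=\lceil s/\tau\rceil$ and $t_j=(s-j\tau)^+$ for $0\leq j\leq J$. Given a staircase $z$, define
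$$y_j=y\wedge(z\vee t_j),\qquad y_j'=y'\wedge(z\vee t_j).$$
Apply Lemma \ref{lemma:splice} to the functions $v(y\wedge\cdot)(g)$, $v(y'\wedge\cdot)(g)$ and $\|v(y\wedge\cdot)-u(y)\|$. It shows that most $z$ satisfy, for all $i,j\leq J$,
\begin{equation}\label{eq:generic}
\big(u(y_i)-u(y_j')\big)(g)>\gamma\tau,\qquad\Delta(y_j)+\|u(y_j)-u(y)\|>\Delta(y)-\tau.
\end{equation}
Most $z$ also satisfy $\|y_0-y\|_\infty\leq\tau$. Fix one $z$ with all these properties.

We prove by induction that
\begin{equation}\label{eq:induction}
\|u(y_j)-u(y)\|\leq\tau+j\varepsilon\tau\qquad(0\leq j\leq J).
\end{equation}
This is clear for $j=0$. Assume it for some $j<J$. Since $y_j(\infty)=s-j\tau$, \eqref{eq:generic} gives $\Psi(y_j)>\Psi(y)-2\tau>3\tau$. So $\Psi$ is positive on the closed ball of $K$ with centre $y_j$ and radius $\tau$. The points $y_j$, $y_{j+1}$ and $y_j'$ are at mutual distance at most $\tau$. Hence, by \eqref{eq:generic},
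$$\frac{u(y_j)-u(y_j')}\tau\in S\qquad\text{and}\qquad\frac{u(y_{j+1})-u(y_j')}\tau\in S.$$
Therefore $\|u(y_{j+1})-u(y_j)\|<\varepsilon\tau$, which completes the induction.

Finally, $y_J\in K_0$, so $\Delta(y_J)=0$. Now \eqref{eq:generic} and \eqref{eq:induction} yield $\Delta(y)<2\tau+J\varepsilon\tau\leq3\tau+\varepsilon s$. Thus $\Psi(y)<3\tau<\eta$, a contradiction.
\end{proof}

Call a pseudometric $D$ on $K_0$ \emph{tame} if $D(y,y')\leq\|y-y'\|_\infty$ and
$$\lim_z\lim_{z'}D(p\wedge z,p\wedge z')=0\qquad\text{for every }p\in K.$$
By Theorem \ref{theo:conc}, $\|v(y)-v(y')\|$ is tame whenever $v$ is a $1$-Lipschitz map into a separable dual, for instance into $\R$. Countable convex combinations of tame pseudometrics are tame. A function $f$ defined on a set containing $K_0$ is \emph{controlled by $D$} if there is a constant $C_f$ with $|f(y)-f(y')|\leq C_fD(y,y')$ for all $y,y'\in K_0$.

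For $p\in K$ and $y\in K_0$ we write
$$\widehat p(f)=\lim_zf(p\wedge z),\qquad D(y,p)=\lim_zD(y,p\wedge z).$$
Then $|f(y)-\widehat p(f)|\leq C_fD(y,p)$ for controlled $f$, and tameness says that $\lim_zD(p\wedge z,p)=0$. For $\sigma\in\N^\N$ put
$$\ell(\sigma)=1+\sum_{k\geq1}2^{-k-\sigma(k)}.$$

\begin{lemma}\label{lemma:tree}
Let $D$ be tame and let $a\in[\frac12,1]$. There are points $y_\sigma\in K_0$, $\sigma\in\N^\N$, with the following property. Suppose that $f$ is controlled by $D$ and that $(\sigma_m)$ is a minimizing sequence for $\sigma\mapsto\ell(\sigma)+f(y_\sigma)$. Then there are $p\in K\setminus K_0$ with $p(1)=a$ and a subsequence along which $y_{\sigma_m}\to p$ coordinatewise and $g(y_{\sigma_m})\to\widehat p(g)$ for every $g$ controlled by $D$.
\end{lemma}

\begin{proof}
We define $w_t\in K_0$ and $r_t>0$ for finite sequences $t$ of natural numbers. Start with $w_\emptyset=a\one_{\{1\}}$ and $r_\emptyset=1/4$. Suppose that $t$ has length $k-1$, and put $p_t=w_t\vee r_t\in K\setminus K_0$. For $n\in\N$, tameness provides a staircase $z$ which equals $1$ on $[1,n]$ and on the finite set $\{w_t>r_t\}$, and for which $D(p_t\wedge z,p_t)\leq4^{-k-n}$. Define
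$$w_{tn}=p_t\wedge z,\qquad r_{tn}=\min\{r_t/2,\,4^{-k-n}\}.$$
Then $\|w_{tn}-w_t\|_\infty\leq r_t$, and every $p_t$ has first coordinate $a$. The limit $y_\sigma=\lim_kw_{\sigma|k}$ exists and depends continuously on $\sigma$ in the product topology. If $\sigma$ extends $tn$, then
\begin{equation}\label{eq:tree}
\|y_\sigma-w_{tn}\|_\infty\leq2\cdot4^{-k-n},\qquad D(y_\sigma,p_t)\leq3\cdot4^{-k-n}.
\end{equation}

The continuous function $\sigma\mapsto\ell(\sigma)+f(y_\sigma)$ has no minimizer. Indeed, given $\sigma$, let $\sigma'$ be obtained by increasing $n=\sigma(k)$ by one. Then $\ell(\sigma)-\ell(\sigma')=2^{-k-n-1}$, whereas $|f(y_\sigma)-f(y_{\sigma'})|\leq6C_f4^{-k-n}$ by \eqref{eq:tree}. For large $k$ the value at $\sigma'$ is smaller.

So $(\sigma_m)$ has no convergent subsequence. By a diagonal argument, there are a finite sequence $t$, of some length $k-1$, and a subsequence along which $\sigma_m$ extends $t$ and $\sigma_m(k)\to\infty$. Since $w_{tn}=p_t$ on $[1,n]$, \eqref{eq:tree} shows that $p=p_t$ works.
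\end{proof}

\begin{theorem}\label{theo:diamond}
Assume $\diamondsuit$. There is a bounded complete metric space $M$ of density $\omega_1$ such that every closed subspace contained in $\SA(M)$ has separable dual.
\end{theorem}

\begin{proof}
Tame pseudometrics are continuous on the separable space $K_0\times K_0$. By the continuum hypothesis we can list them as $(D^\alpha)_{\alpha<\omega_1}$. Fix distinct numbers $a_\alpha\in[\frac12,1]$, a countable dense set $\Sigma\subseteq K_0$, and maps $G_\alpha$ as in Section \ref{sec:prelim}. We attach points $x_\alpha$, $\alpha<\omega_1$, to $K_0$ by means of \eqref{eq:attach}.

Suppose that $M_\alpha=K_0\cup\{x_\beta:\beta<\alpha\}$ has been defined. Let $\Lambda_\alpha\subseteq\Lip(M_\alpha)^*$ be the closed span of the functionals $\widehat p$, $p\in K$, and the evaluations $\widehat x_\beta$, $\beta<\alpha$. For $p\in K_0$, the functional $\widehat p$ is evaluation at $p$. Since $\|\widehat p-\widehat{p'}\|\leq\|p-p'\|_\infty$, the space $\Lambda_\alpha$ is separable. We say that $f$ is \emph{normed by $\Lambda_\alpha$} if $\mu(f)=\|f\|$ for some $\mu\in\Lambda_\alpha$ with $\|\mu\|\leq1$.

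Identify $\beta$ with $x_\beta$. It may happen that $G_\alpha$ lists the values of a sequence in $\Lip(M_\alpha)$ whose closed span $Y_\alpha$ has non-separable dual. In that case, use Theorem \ref{theo:tools}(2) to choose a norm-one $f_\alpha\in Y_\alpha$ that is not normed by $\Lambda_\alpha$. Otherwise put $f_\alpha=0$.

Taking a countable convex combination, choose a tame $D_\alpha$ that
\begin{itemize}
\item dominates a positive multiple of $D^\beta$ for each $\beta\leq\alpha$;
\item controls $f_\beta$ for each $\beta\leq\alpha$;
\item controls $d(\cdot,x_\beta)$ for each $\beta<\alpha$.
\end{itemize}
Lemma \ref{lemma:tree}, applied to $D_\alpha$ and $a_\alpha$, gives points $y^\alpha_\sigma$. Attach $x_\alpha$ using
$$\rho_{x_\alpha}(y)=\inf_\sigma\big(\ell(\sigma)+\|y^\alpha_\sigma-y\|_\infty\big).$$

The space $M=\bigcup_\alpha M_\alpha$ is bounded, complete and of density $\omega_1$. By McShane's extension theorem, each $\Lambda_\alpha$ is isometrically a subspace of $\Lip(M)^*$.

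\begin{claim}
If $f\in\SA(M)$ is controlled by $D_\gamma$ for all $\gamma\geq\alpha$, then $f$ is normed by $\Lambda_\alpha$.
\end{claim}

Let $\|f\|=1$ and $f(q)-f(q')=d(q,q')>0$. If $q,q'\in M_\alpha$, there is nothing to prove. Otherwise, replacing $f$ by $-f$ if necessary, assume that $q=x_\gamma$ with $\gamma\geq\alpha$. It suffices to find $\mu\in\Lambda_\alpha$ with $\mu(f)\geq\|\mu\|$ and $\mu(f)>0$.

\medskip
\underline{Case 1}: $q'\in M_\alpha$.
\medskip

Choose $\sigma_m$ with $\ell(\sigma_m)+d(y^\gamma_{\sigma_m},q')\to d(x_\gamma,q')$. We have
$$f(x_\gamma)-f(y^\gamma_\sigma)\leq\ell(\sigma),\qquad f(y^\gamma_\sigma)-f(q')\leq d(y^\gamma_\sigma,q')$$
for all $\sigma$, and both inequalities are asymptotically equalities along $(\sigma_m)$. In particular, $(\sigma_m)$ minimizes $\ell(\sigma)+f(y^\gamma_\sigma)$. Take $p$ and a subsequence from Lemma \ref{lemma:tree}, and put $\mu=\widehat p-\widehat{q'}$. Then
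$$\mu(f)=\lim_md(y^\gamma_{\sigma_m},q').$$
If $q'\in K_0$, coordinatewise convergence gives $\mu(f)\geq\|p-q'\|_\infty\geq\|\mu\|$, and $p\neq q'$. If $q'=x_\beta$, then $D_\gamma$ controls $d(\cdot,x_\beta)$. Hence $\mu(f)=\lim_zd(p\wedge z,x_\beta)\geq\max\{1,\|\mu\|\}$.

\medskip
\underline{Case 2}: $q'=x_{\gamma'}$ with $\gamma'\geq\alpha$.
\medskip

Choose $\sigma_m$ and $\sigma_m'$ with
$$\ell(\sigma_m)+\|y^\gamma_{\sigma_m}-y^{\gamma'}_{\sigma_m'}\|_\infty+\ell(\sigma_m')\to d(x_\gamma,x_{\gamma'}).$$
As before, Lemma \ref{lemma:tree} applies to $f$ and $(\sigma_m)$, and also to $-f$ and $(\sigma_m')$. We obtain $p,p'\in K$ and a common subsequence such that $\mu=\widehat p-\widehat{p'}$ satisfies
$$\mu(f)=\lim_m\|y^\gamma_{\sigma_m}-y^{\gamma'}_{\sigma_m'}\|_\infty\geq\|p-p'\|_\infty\geq\|\mu\|.$$
Here $p\neq p'$, because $p(1)=a_\gamma\neq a_{\gamma'}=p'(1)$. This proves the Claim.

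\medskip
We show next that every separable closed subspace $Y\subseteq\SA(M)$ has separable dual. Let $(g_n)$ be dense in $Y$. The norms of the $g_n$ are determined by countably many points, so restriction to $M_\alpha$ is an isometry on $Y$ for all large $\alpha$. By $\diamondsuit$, for one such $\alpha$ the map $G_\alpha$ lists the values of $(g_n)$. If $Y^*$ were non-separable, then $f_\alpha$ would be the restriction of a norm-one $f\in Y$. This $f$ is controlled by $D_\gamma$ for all $\gamma\geq\alpha$. By the Claim it is normed by $\Lambda_\alpha$, contrary to the choice of $f_\alpha$.

Finally, let $X\subseteq\SA(M)$ be any closed subspace, and put
$$D(y,y')=\sup_{f\in B_X}|f(y)-f(y')|\qquad(y,y'\in K_0).$$
Choose a separable closed $Y\subseteq X$ whose unit ball gives the same supremum for all $y,y'\in\Sigma$, and hence for all $y,y'\in K_0$. Then $D(y,y')=\|v(y)-v(y')\|$, where $v(y)\in Y^*$ is evaluation at $y$. Since $Y^*$ is separable, Theorem \ref{theo:conc} shows that $D$ is tame, say $D=D^\alpha$. So every $f\in X$ is controlled by $D_\gamma$ for all $\gamma\geq\alpha$. By the Claim, every $f\in X$ is normed by the separable space $\Lambda_\alpha$. Theorem \ref{theo:tools}(2) now shows that $X^*$ is separable.
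\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Main Theorem]
Suppose that $M$ has a core $N$ with a dense subset $S$. To each $x\notin N$ assign a sequence $(y_n)$ in $S$ with $d(x,y_n)\to R(x)$. This assignment is injective by (C2), so
\begin{equation}\label{eq:count}
\dens M\leq|S|^\omega.
\end{equation}
If $\dens M=\kappa$ and $\lambda^\omega<\kappa$ for all $\lambda<\kappa$, then $M$ has no core of density less than $\kappa$. Theorem \ref{theo:core} then provides a copy of $c_0(\kappa)$.

Conversely, let $\lambda<\kappa\leq\lambda^\omega$, where we may take $\lambda$ infinite. Let $N$ be the set of finite sequences in $\lambda$, with all non-zero distances equal to $1$. Let $A$ be a set of $\kappa$ infinite sequences in $\lambda$. Attach $A$ to $N$ by \eqref{eq:attach}, using
$$\rho_x(s)=\begin{cases}1+2^{-n}&\text{if $s$ is the initial segment of $x$ of length $n$,}\\2&\text{otherwise.}\end{cases}$$
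Distinct elements of $A$ have only finitely many common initial segments, so their distance is greater than $2$. Each $x\in A$ has $R(x)=d(x,N)=1$, and this value is not attained. Thus $M=N\cup A$ is a uniformly discrete space of density $\kappa$ with a core of density $\lambda$. By Theorem \ref{theo:core}, $\SA(M)$ contains no copy of $c_0(\kappa)$. This proves (1).

For (2), the cases where $\mathfrak b>\omega_1$ or $M'$ is countable are Theorem \ref{theo:positive}. Every core contains $M'$. So if $M'$ is non-separable, or if $\dens M>2^\omega$, there is no separable core; in the latter case use \eqref{eq:count}. Theorem \ref{theo:core} then gives a copy of $c_0(\omega_1)$.

Part (3) is Theorem \ref{theo:diamond}.
\end{proof}

\begin{remark}
Theorem \ref{theo:conc} implies that no Lipschitz map from $c_0$ into a separable dual space is a coarse or uniform embedding. Indeed, any set containing most staircases contains two at distance $1$, and we may rescale. The Lipschitz condition at small distances is essential: answering a question of \cite{blpp}, Sari \cite{sari} recently constructed a coarse-Lipschitz embedding of $c_0$ into a separable dual.
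\end{remark}

\begin{remark}
For the uniformly discrete example above with $\lambda=\omega$, the set $\SA(M)$ contains a non-separable Banach space but no copy of $c_0(\omega_1)$. So the spaces used in Theorem \ref{theo:positive} cannot be replaced by $c_0(\omega_1)$. We do not know whether $\diamondsuit$ can be weakened in Theorem \ref{theo:diamond} to the continuum hypothesis, or even to $\mathfrak b=\omega_1$.
\end{remark}

\end{document}
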